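\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ay}{\mathfrak{A}}
\newcommand{\by}{\mathfrak{b}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{\bf Forty-three types of Fujiki orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujiki varieties are terminalizations of finite quotients of $S^n$, where $S$ is a K3 surface endowed with a symplectic group $G$. Menet listed those of dimension 4 for which $G$ is admissible, which left 47 group actions open. We determine which Fujiki varieties are irreducible symplectic orbifolds, for all groups and in all dimensions. The second Betti number and the singularities divide the singular ones of dimension 4 into exactly 39 types. Thirteen types are absent from Menet's list, and three entries of that list are not orbifolds. We also settle the three deformation equivalences left open there. In higher dimension, the four known sixfolds are the only singular Fujiki orbifolds.
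\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}
An irreducible symplectic orbifold is a compact K\"ahler space with quotient singularities in codimension at least 4, whose smooth locus is simply connected and whose holomorphic 2-forms are spanned by a symplectic form. Many of the known examples come from a construction of Fujiki \cite{Fujiki}, extended by Menet \cite{Menet}.

Let $G$ be a finite group of symplectic automorphisms of a projective K3 surface $S$, and let $\theta$ be an automorphism of $G$ with $\theta^2=\id$. Let $\G$ be the group of automorphisms of $S^n$ generated by $\Sy_n$ and the maps $(g,\theta(g),\id,\dots,\id)$. The \emph{Fujiki variety} $S(G)^{[n]}_\theta$ is a K\"ahler $\Q$-factorial terminalization of $S^n/\G$. It is projective, and unique up to deformation \cite[Proposition 2.10]{Menet}.

For $n=2$, its smooth locus is simply connected exactly when $\theta$ is \emph{valid}, that is, inverts a set of generators of $G$ \cite[Corollary 1.8]{Menet}. For $n\geq3$ one may assume that $G$ is abelian and $\theta$ is the inversion \cite[Lemma 3.6]{Menet}. We always take $\theta$ valid. Up to deformation, these varieties exhaust the irreducible symplectic varieties with simply connected smooth locus that terminalize a finite quotient of $S^n$ \cite[Theorem 1.10]{Menet}.

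The main theorem of \cite{Menet}, Theorem 1.12, describes the fourfolds for which $G$ is \emph{admissible}, meaning that $S/G$ has only $A_1$, $A_2$, $A_3$ and $A_5$ points. We remove this hypothesis.

\begin{defi}
A \emph{Fujiki orbifold} is a Fujiki variety with quotient singularities. Its \emph{type} consists of its dimension, its second Betti number and its singularities.
\end{defi}

The type is a deformation invariant \cite[Proposition 2.8]{Menet}. The notation in the next statement is explained in Section \ref{notation}.

\begin{thm}\label{main}
Let $G$ range over all finite symplectic groups of K3 surfaces and $\theta$ over all valid involutions. The singular Fujiki orbifolds $S(G)^{[2]}_\theta$ have exactly 39 types. Twenty-six are the types of \cite[Theorem 1.12]{Menet} other than those listed for $C_3\times\Ay_4$, $C_4^2\rtimes C_3$ and $\Ay_4^2$; the Fujiki fourfolds of these three groups are not orbifolds. The other thirteen are:
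\[
\begin{array}{|c|c|c|l|}
\hline
b_2&G&\G&\text{singularities}\\ \hline
5&\Ay_5&\Sy_5&12a_2+12a_3+4a_4+2a_5+2a_5'\\
5&\Ay_6&\Sy_6&12a_2+14a_3+3a_4+2a_5+2a_5'\\
5&(Q_8*Q_8)\rtimes C_3&T_{192}&5a_2+6a_3+6a_4+\by_4+\mathfrak t\\
5&4^2\Ay_4&\Gamma_{13}a_1\rtimes\Sy_3&15a_2+15a_3+3a_8\\
5&\Ay_{4,4}&\Ay_{4,4}\rtimes\gen{\sigma}&15a_2+15a_3+2a_4+\by_4+2\by_6\\
6&Q_{12}&C_3\rtimes\D_4&a_2+8a_3+5a_4+\by_6\\
7&\Ay_{4,3}&\Sy_4\times\Sy_3&20a_2+16a_3+3a_4\\
8&Q_8\ (\text{no. }13)&Q_8*C_4&8a_2+a_4+6\by_4\\
8&C_2\times Q_8&Q_8*\D_4&36a_2+6a_4\\
8&C_3\rtimes\D_4&\D_4\times\Sy_3&24a_2+4a_3+3a_4\\
10&C_2\times\D_4&Q_8*Q_8&50a_2+2\by_4\\
11&Q_8*C_4&Q_8*Q_8&18a_2+3\by_4\\
11&Q_8*Q_8&Q_8*Q_8*C_4&66a_2\\ \hline
\end{array}
\]
\end{thm}

The proof, in Section \ref{class}, also decides for each pair $(G,\theta)$ whether it gives an orbifold. The answer can be summarized as follows. We call \emph{reflections} the elements of $\G$ that fix a surface in $S^2$.

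\begin{prop}\label{criterion}
The fourfold $S(G)^{[2]}_\theta$ fails to be an orbifold if and only if the reflections fixing some point of $S^2$ generate a dihedral group $\D_d$, where either $d\in\{5,7,8\}$, or $d\in\{4,6\}$ and these reflections are all conjugate in $\G$.
\end{prop}

\begin{rmk}
Theorem \ref{main} corrects \cite{Menet} in two places.

First, \cite[Remark 4.3]{Menet} identifies the singularities of the K\"ahler terminalization with those obtained by gluing Fujiki's local models. This can fail when an exceptional divisor has two local branches. For the three excluded groups the glued orbifold exists, but it is not K\"ahler.

Second, one valid involution of an admissible group is missing from \cite[Lemma 5.1]{Menet}. Write $C_2\times\D_4=\gen{w}\times\gen{a,b}$ with $a^2=b^2=1$. The automorphism that fixes $a,b$ and sends $w$ to $(ab)^2w$ inverts the generators $a$, $b$, $abw$. It gives the line $b_2=10$ above.
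\end{rmk}

Three couples in Menet's list have the same type, and their deformation equivalence was left open \cite[Remark 1.13]{Menet}.

\begin{thm}\label{couples}
There are deformation equivalences
\[
S(C_2^2\rtimes C_4)^{[2]}\sim S(C_4)^{[2]},\quad
S(C_2^2\wr C_2)^{[2]}_{\not\sim\id}\sim S(\D_4)^{[2]},\quad
S(C_2\times\Sy_4)^{[2]}\sim S(\D_6)^{[2]}.
\]
\end{thm}

In higher dimension, we prove the converse of \cite[Proposition 1.15]{Menet}.

\begin{thm}\label{higher}
Let $n\geq3$ and let $G$ be abelian and non-trivial. Then $S(G)^{[n]}$ is an orbifold if and only if $n=3$ and $G=C_2^k$ with $1\leq k\leq4$.
\end{thm}

These four sixfolds have different second Betti numbers. So there are exactly 43 types of singular Fujiki orbifolds in total.

\subsection{Previous related works}
\subsubsection*{Terminalizations of quotients}
Fujiki \cite{Fujiki} treated the abelian admissible groups, and Menet \cite{Menet} the other admissible groups. Bertini, Grossi, Mauri and Mazzon \cite{BGMM} computed $b_2$ and the fundamental group of the smooth locus for all $G$ when $\theta=\id$, and classified the induced quotients of generalized Kummer varieties. Their comparison of local and global terminalizations \cite[Proposition 1.14]{BGMM} assumes that the exceptional divisors are locally irreducible. Quotients of Fano varieties of lines are studied in \cite{Mazzon}.

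\subsubsection*{Non-quotient singularities}
Our obstruction comes from the singularities $\mathcal Y(d)$ of Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS}. Donten-Bury, Kapustka, Piroddi and Wawak \cite{DKPW} found $\mathcal Y(5)$ on a compact fourfold with $b_2=4$. The variety $S(\Ay_4^2)^{[2]}$ turns out to be another fourfold with $b_2=4$ and non-quotient singularities.

\subsection{What remains to be explored}
Like the theorem it extends, Theorem \ref{main} classifies types. It gives at least 39 deformation classes in dimension 4, but we do not prove that the type determines the deformation class. Theorem \ref{couples} and Proposition \ref{kummer} explain a number of coincidences. Others remain open, for instance the one between $\Sy_4$ and $C_3\rtimes\D_4$ with $\theta=\id$. We also do not claim that all thirteen additional types differ from the orbifolds given by other constructions.

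\subsection{Organization of the paper}
Section \ref{term} describes the terminalizations locally and proves Theorem \ref{higher}. Section \ref{sing} explains how to compute the singularities in dimension 4. Section \ref{bimero} constructs bimeromorphisms between Fujiki fourfolds. Section \ref{class} goes through all the groups and proves the remaining statements.

\subsection{Notation}\label{notation}
Terminalizations are always $\Q$-factorial. We write $C_d$ for the cyclic group of order $d$, $\D_d$ for the dihedral group of order $2d$, $Q_{4d}$ for the binary dihedral group of order $4d$, $T_{24}$ for the binary tetrahedral group, and $*$ for a central product. Other group names and the numbers of the actions are those of Xiao's table \cite{Xiao}. This table lists 81 actions, with the singularities of $S/G$ and the rank of $H^2(S)^G$. In particular
\[
\Gamma_2c_1=C_2^2\rtimes C_4,\quad 2^4C_2=C_2^2\wr C_2,\quad \Gamma_7a_1=C_2^3\rtimes C_4,\quad 4^2C_3=C_4^2\rtimes C_3.
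\]
For $d\leq6$, $a_d$ is the singularity $\frac1d(1,-1,1,-1)$. We set $a_5'=\frac15(1,-1,2,-2)$ and $a_8=\frac18(1,-1,3,-3)$. Finally $\by_4$, $\by_6$ and $\mathfrak t$ are the quotients of $\C^2\oplus\C^2$ by the diagonal actions of $Q_8$, $Q_{12}$ and $T_{24}$.

\section{Terminalizations}\label{term}
\subsection{From global to local}
Let a finite group $\G$ act symplectically on a smooth quasi-projective symplectic variety $M$. Assume, as will always be the case, that the elements with a fixed component of codimension 2 are involutions with irreducible fixed locus. Let $R$ be the set of these \emph{reflections} and $I_s$ the ideal of $\Fix s$. For a function $\kappa:R\to\Q_{>0}$ that is invariant under conjugation, set
\[
Y(\G,\kappa)=\operatorname{Proj}_{M/\G}\ \bigoplus_{m\geq0}\Big(\bigcap_{s\in R}I_s^{\lceil m\kappa(s)\rceil}\Big)^{\G}.
\]
For $p\in M$, let $\G_p$ be the stabilizer and $W_p$ its subgroup generated by reflections. Both act on $T_pM$.

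\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] Every projective terminalization of $M/\G$ equals $Y(\G,\kappa)$ for all $\kappa$ in an open cone. Conversely, $Y(\G,\kappa)$ is a terminalization when it is constant near $\kappa$, and this holds outside finitely many hyperplanes.
\item[(ii)] Over a neighborhood of $p$, the variety $Y(\G,\kappa)$ is isomorphic to $Y(\G_p,\kappa)$. The latter is a quasi-\'etale quotient of $Y(W_p,\kappa)$, so it is an orbifold if and only if $Y(W_p,\kappa)$ is.
\end{itemize}
\end{lemma}
\begin{proof}
A terminalization has one exceptional divisor $D_s$ for each conjugacy class of reflections \cite[Theorem 2.11]{Menet}. Since $M/\G$ is $\Q$-factorial, these divisors form a basis of the relative N\'eron--Severi space. The variety $Y(\G,\kappa)$ is the ample model of $-\sum\kappa(s)D_s$, so (i) is the Mori chamber decomposition of \cite{BCHM}. For (ii), linearize the action at $p$. The action of $\G_p/W_p$ is symplectic, hence free in codimension 1.
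\end{proof}

The function $\kappa$ is general among the $\G$-invariant functions, but its restriction to $W_p$ need not be general. When $Y(\G_p,\kappa)$ is a terminalization, we use Namikawa's theorem that all projective terminalizations of $T_pM/\G_p$ have the same singularities \cite[Corollary 25]{Namikawa}.

\subsection{Local models in dimension 4}
Here $M=S^2$. We identify $G$ with the subgroup of index 2 of $\G$ that preserves the factors, and call the other elements \emph{exchanges}. The reflections are the exchanges of order 2, and $\theta$ is valid if and only if they generate $\G$. We set $s_0(x,y)=(y,x)$ and $K_p=\G_p\cap G\subset \mathrm{SL}_2(\C)$.

\begin{defi}
A point $p$ is \emph{bad} if $W_p=\D_d$, where either $d\in\{5,7,8\}$, or $d\in\{4,6\}$ and all reflections of $W_p$ are conjugate in $\G$.
\end{defi}

\begin{lemma}\label{bad}
For $d\geq4$, the variety $Y(\D_d,1)$ has an isolated singular point with trivial local fundamental group. If $S^2$ contains a bad point, then $S(G)^{[2]}_\theta$ is not an orbifold.
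\end{lemma}
\begin{proof}
By \cite[Theorem 1.2 and Section 2]{BBFJLS}, the blow-up of the singular locus of $\C^4/\D_d$ is normal and has a unique singular point $\mathcal Y(d)$, whose local fundamental group is trivial. The equations given there show that the central fiber is a surface. So the blow-up is $Y(\D_d,1)$. This settles all bad points at which $\kappa$ is constant on the reflections of $W_p$.

It remains to treat $d=8$ with $\kappa$ general. The group $\D_8/\D_4=C_2$ acts on $Y(\D_4,1)$. In the coordinates $q,Q,e,b_0,\dots,b_4$ of \cite{BBFJLS} at the singular point, it fixes $q,Q,e$ and changes the signs of the $b_j$. The relations
\[
b_1^2-b_0b_2=q^2,\qquad b_3^2-b_2b_4=Q^2,\qquad b_1b_3-b_0b_4=e^2-qQ
\]
show that the singular point is an isolated fixed point. Blowing up the singular surface of $Y(\D_4,1)/C_2$ gives $Y(\D_8,(1,\varepsilon))$ for all small $\varepsilon>0$. This is a terminalization of $\C^4/\D_8$, and it contains the non-quotient singularity $\mathcal Y(4)/C_2$.
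\end{proof}

\begin{rmk}\label{outer}
Suppose that $K_p=Q_8$ and that a reflection fixing $p$ induces an outer automorphism of $K_p$. Then $\G_p$ is semidihedral of order 16, and its four reflections are conjugate and generate $\D_4$. So $p$ is bad.
\end{rmk}

Let $K\subset\mathrm{SL}_2(\C)$ have a subgroup $K_0\ni-1$ of index 2. We write $\G_p=[K,K_0]$ when $K_p=K$ and some reflection of $\G_p$ centralizes $K_0$ and conjugates each $k\in K\smallsetminus K_0$ to $-k$.

\begin{defi}\label{gooddef}
A point $p$ is \emph{good} if $W_p$ is trivial or $\G_p$ appears in the table below. For the groups marked $\dagger$, we also require that non-conjugate reflections of $W_p$ remain non-conjugate in $\G$.
\[
\begin{array}{|l|c|}
\hline
\G_p&\text{contribution}\\ \hline
K\times C_2\ (K=1,C_2,C_4,Q_8),\quad \D_3,\quad \D_4^\dagger,\quad \D_6^\dagger,\quad [Q_8,C_4]&0\\
{}[Q_{12},C_6]^\dagger&a_3\\
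C_3\times C_2,\quad Q_{12}\times C_2&2a_3\\
C_6\times C_2,\quad T_{24}\times C_2&4a_3\\
{}[Q_{16},Q_8],\quad [Q_{16},C_8]^\dagger,\quad (Q_{12}*C_4)^\dagger&a_4\\
{}[C_8,C_4],\quad Q_{16}\times C_2&2a_4\\
C_8\times C_2&4a_4\\ \hline
\end{array}
\]
In a product, $K_p$ is the first factor. In $\D_d$, it is $C_d$.
\end{defi}

\begin{lemma}\label{good}
Over a good point, $S(G)^{[2]}_\theta$ has quotient singularities. If $W_p\neq1$, those other than $a_2$ are given by the table.
\end{lemma}
\begin{proof}
We first show that $Y(W_p,\kappa)$ is constant near $\kappa$, so that $Y(\G_p,\kappa)$ is a terminalization. In the marked cases $\kappa$ is general on $W_p$. For $W_p=C_2$, $C_2^2$ or $\D_3$ there is a single chamber.

The only other case is $W_p=[Q_8,C_4]$, with three classes of reflections. It has index 2 in $Q_8*\D_4$, which has five classes and whose chambers are cut out by the hyperplanes $\sum_{i=1}^5\pm\kappa_i=0$ \cite{DW}. The variety $Y(W_p,\kappa)$ is the normalization of $Y(Q_8*\D_4,(\kappa,0,0))$ in a fixed quadratic extension. So it is locally constant away from $\kappa_1\pm\kappa_2\pm\kappa_3=0$. The constant function $1$ lies on none of these hyperplanes, hence neither does a general $\G$-invariant function.

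It now suffices to describe one projective terminalization in each case. The dihedral groups and $C_3\times C_2$ are due to Fujiki; see \cite[Proposition 4.2]{Menet}. The terminalization for $\D_6$ has a single singular point, of type $a_2$. For $Q_{12}*C_4=\D_6*C_4$ we divide it by an involution. The quotient is terminal, so the fixed points are isolated. The point $a_2$ becomes $a_4$, and the other fixed points become $a_2$.

Apart from $\G_p=C_2$, the remaining groups contain a normal subgroup $\gen{s,-s}$ with $s$ a reflection. The quotient of $\C^4$ by this subgroup is resolved by $U^2$, where $U=T^*\mathbb P^1$. The group $K/\pm1$ acts on $U^2$. Its subgroup $K_0/\pm1\subset \mathrm{SO}(3)$ acts diagonally and the other elements exchange the factors; here $K_0=K$ for $K\times C_2$. A non-trivial rotation fixes two points of $U$, its poles.
\begin{itemize}
\item For $K\times C_2$, each orbit of poles with stabilizer $C_m$ gives two points $a_m$.
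\item For $[Q_{4m},C_{2m}]$ with $m\leq4$, the group is $\D_m$. Two of the four fixed points of $C_m$ have stabilizer $\D_m$ and are resolved. The other two give one $a_m$.
\item For $[C_8,C_4]$ and $[Q_{16},Q_8]$, the group is $C_4$ or $\D_4$. An element of order 4 exchanges the factors and fixes two points. These form two orbits in the first case and one in the second. The other non-trivial stabilizers are $C_2$ or $C_2^2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Higher dimensions}
\begin{proof}[Proof of Theorem \ref{higher}]
The four sixfolds are orbifolds by \cite[Proposition 1.15]{Menet}. Conversely, for $n\geq3$ all reflections are conjugate \cite[Proposition 3.13]{Menet}, so the Fujiki variety is $Y(\G,1)$. Let $x\in S$ have stabilizer $C_d$, and let $p\in S^n$ have $k$ coordinates equal to $x$, the others being general. Then $\G_p$ is the reflection group $G(d,d,k)$, and the local model is $Y(G(d,d,k),1)\times\C^{2n-2k}$.

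If $G$ has an element of order at least 4, we take $d\geq4$ and $k=2$, and apply Lemma \ref{bad}. Otherwise $G$ is a power of $C_2$ or of $C_3$. It then suffices to show that the model is not an orbifold for $(d,k)=(2,4)$ and $(3,3)$.

The quotient $Z$ of $Y(G(d,d,k),1)$ by $G(d,1,k)/G(d,d,k)$ is normal and projective over $\operatorname{Sym}^k(\C^2/C_d)$. Its only exceptional divisor is the one over the diagonal, and these properties determine $Z$. By \cite{CGGS}, $Z$ is therefore the reduced Hilbert scheme of $k$ points on $\C^2/C_d$. It is also the quiver variety of the cyclic quiver framed at the vertex $0$, with dimension vector $(k,\dots,k)$ and stability $(1,0,\dots,0)$. Consider
\[
B=\C[x,y]/(x,y)^3\quad(d=2),\qquad B=\C[x,y]/(x^4,x^2y,y^2)\quad(d=3).
\]
The group $C_d$ acts trivially on the socle of $B$, so $B$ is a stable representation. Its dimension vector is $(4,2)$, respectively $(3,1,2)$. Adding vertex simples, we obtain the point $B\oplus S_1^2$, respectively $B\oplus S_1^2\oplus S_2$, of $Z$.

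By the local structure theorem \cite[Section 3]{BS}, the germ of $Z$ at this point is given by the Ext-quiver. This is the quiver $A_1$ with $(v,w)=(2,4)$, respectively $A_2$ with $v=(2,1)$ and $w=(3,0)$. We get the cone $\{A\in\mathfrak{sl}_4\mid A^2=0\}$, respectively the nilpotent cone of $\mathfrak{sl}_3$.

In both cases the smooth locus has fundamental group $C_d$. A quotient singularity with this group has a smooth singular locus, because $d$ is prime. Here the singular locus is the closure of the minimal nilpotent orbit, which is singular. The same argument applies after multiplication by $\C^{2n-2k}$.
\end{proof}

\section{Computing the singularities in dimension 4}\label{sing}
\subsection{The singularities of type $a_2$}
Let $Y=S(G)^{[2]}_\theta$. By \cite[Proposition 3.15]{Menet}, $b_2(Y)$ is the rank of $H^2(S)^G$ plus the number of conjugacy classes in $R$.

Menet uses a formula of Beckmann and Song \cite{Song} as a rationality test. Evaluating the constant in that formula turns it into a linear relation. For a singular point $y$ of type $\C^4/L$, set
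\[
w(y)=\frac2{|L|}\sum_{h\in L\smallsetminus\{1\}}\frac{164+\operatorname{tr}h}{\det(1-h)}.
\]
The values that we need are:
\[
\begin{array}{c|ccccccccc}
y&a_2&a_3&a_4&a_5&a_5'&a_8&\by_4&\by_6&\mathfrak t\\ \hline
w(y)&10&24&46&1976/25&1304/25&105&64&104&144
\end{array}
\]

\begin{prop}\label{relation}
If $Y$ is an orbifold, then
\[
4b_2(Y)+\sum_{y}w(y)=992-\frac{36(|R|+4)^2}{|G|}.
\]
\end{prop}
\begin{proof}
The fixed loci in $S^2$ have no odd cohomology. The varieties $Y$ and $S^2/\G$ have the same orbifold Hodge numbers \cite{Yasuda}, so $b_3(Y)=0$. The Riemann--Roch formulas of \cite{FM}, recalled in \cite[Section 2.5]{Menet}, become
\[
c_4=48+12b_2+\sum_y\frac6{|L|}\sum_{h\neq1}\frac{\operatorname{tr}h-4}{\det(1-h)},\qquad
c_2^2=720+\frac{c_4}3-\sum_y\frac{240}{|L|}\sum_{h\neq1}\frac1{\det(1-h)}.
\]
Hence $(7c_2^2-4c_4)/5=992-4b_2-\sum w(y)$.

Take an ample line bundle on $S^2/\G$. Write its pull-backs to $Y$ and $S^2$ as $\mathcal L$ and $A\boxtimes A$, and set $a=A^2/2$. The holomorphic Lefschetz formula gives
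\[
\chi(Y,\mathcal L^m)=\frac{a^2m^4+(|R|+4)am^2}{2|G|}+\text{constant}.
\]
So $\mathcal L^4=12a^2/|G|$ and $c_2\cdot\mathcal L^2=12(|R|+4)a/|G|$. The formula of Beckmann and Song (see \cite[Section 4.7]{Menet}) reads $7c_2^2-4c_4=15(c_2\cdot\mathcal L^2)^2/\mathcal L^4$. The right side equals $180(|R|+4)^2/|G|$.
\end{proof}

From now on we only count the singularities other than $a_2$, and deduce the number of points $a_2$ from this relation. Its integrality provides a check on each count.

\subsection{Fixed points}
For $p=(x,y)$ we have $K_p=G_x\cap\theta(G_y)$. The stabilizers $G_x$ are read from the singularities of $S/G$. An element of order $2,3,4,5,6,7,8$ fixes respectively $8,6,4,4,2,3,2$ points of $S$.

If $\gamma$ is an exchange, the first projection identifies $\Fix\gamma$ with $\Fix_S\gamma^2$. The fixed point $p$ above $x$ satisfies
\begin{equation}\label{stab}
K_p=G_x\cap\gamma G_x\gamma^{-1}.
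\end{equation}
We write $\Omega(K)$ for the set of points with $K_p=K$. A point whose stabilizer is a 2-group needs attention only if it is fixed by an involution that is a square in $\G$. Otherwise its stabilizer is contained in $C_2^2$.

\begin{lemma}\label{three}
Let $P\subset G$ have order 3, with normalizers $N$ in $G$ and $\mathcal N$ in $\G$. Let $m=|\Omega(P)|$, and let $m^+$ and $m^-$ count the points of $\Omega(P)$ with stabilizer $C_3\times C_2$ and $\D_3$. Then $\Omega(P)$ contributes $(m+3m^+-m^-)/|\mathcal N/P|$ points $a_3$. In particular:
\[
\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
N&\mathcal N&m,m^+,m^-&a_3&N&\mathcal N&m,m^+,m^-&a_3\\ \hline
C_3&\Sy_3&36,0,6&15&Q_{12}&C_3\rtimes\D_4&32,8,8&6\\
\Sy_3&N\times C_2&36,6,6&12&C_3\rtimes\D_4&N\times C_2&24,0,8&1\\
\Ay_{3,3}&N&36,0,0&6&C_3\rtimes\D_4&\D_4\times\Sy_3&24,8,0&3\\
\Ay_{3,3}&N\times C_2&36,6,18&3&\Ay_{4,3}&N&24,0,0&1\\
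\Ay_{3,3}&\Sy_3^2&36,18,6&7&\Ay_{4,3}&N\times C_2&24,0,24&0\\
C_6&\D_6&32,0,8&6&\Ay_{4,3}&\Sy_4\times\Sy_3&24,24,0&2\\
\D_6&N\times C_2&32,8,8&6&&&&\\ \hline
\end{array}
\]
\end{lemma}
\begin{proof}
A free orbit of $\mathcal N/P$ gives one $a_3$. The other orbits have half the size and give $2a_3$ or nothing. Of the 36 fixed points of $P$, each subgroup $C_6\supset P$ of $G$ removes four from $\Omega(P)$. The numbers $m^\pm$ follow from \eqref{stab}.
\end{proof}

\begin{lemma}\label{four}
Let $t\in G$ be an involution that commutes with an exchange and has a centralizer of order 32 in $G$. Assume that the stabilizers of the points of $\Fix_St$ are two conjugate groups $K,K'\simeq C_4$. Among the cosets $\gamma K$ of exchanges normalizing $K$, let $n_1$ count those with $\gamma^2\notin K$, and $n_3$ those with $\gen{K,\gamma}\simeq Q_8$. Let $n_2$ count the exchanges with square $t$ that do not normalize $K$. Then $\Fix t$ contributes $(n_1/2+n_2/4)a_4+n_3\by_4$.
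\end{lemma}
\begin{proof}
The group $N_G(K)/K$ has four orbits on the 16 points of $\Omega(K)$. Each coset with $\gamma^2\in K$ fixes one of them pointwise, and the remaining $n_1$ orbits are exchanged in pairs. In $\Omega(\gen t)$, the exchanges counted by $n_2$ fix $4n_2$ points, which fall into orbits of size 16.
\end{proof}

\subsection{Describing the valid involutions}
If $G$ has trivial center, the extension $\G$ is determined by the class of $\theta$ in $\Out(G)$. A valid involution inverts the abelianization of $G$.

Let $z$ be a central involution of $G$. We call $\G$ a \emph{central twist} if $\G/z=G/z\times C_2$. Then $\G=\gen{G,c}$, where $c^2\in\gen z$ and $cgc^{-1}=\lambda(g)g$ for a character $\lambda:G\to\gen z$. Setting $\mu(g)=c^2\lambda(g)$, we have
\[
R=\{gc\mid g^2=\mu(g)\}.
\]
The element $c$ identifies the two factors of $\Fix z=\Fix_Sz\times\Fix_Sz$ equivariantly. So the $\G$-orbits in $\Fix z$ are the $G$-orbits of unordered pairs of points of $\Fix_Sz$.

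Finally, let $G$ be a 2-group with Frattini subgroup $\Phi$. Then $\theta$ is valid if and only if $\G/\Phi$ is elementary abelian and the image of $R$ spans the affine space $(\G\smallsetminus G)/\Phi$. In that case, conjugate reflections lie in the same coset of $\Phi$.

\section{Some bimeromorphisms in dimension 4}\label{bimero}
Let $T=\C^2/\Lambda$ be an abelian surface with a linear symplectic action of $Q_8$. The group $T[2]\rtimes(Q_8/\pm1)$ acts on its Kummer surface. This group is $\Gamma_{13}a_1$ for the lattice of Hurwitz quaternions, and $\Gamma_{25}a_1$ for the Lipschitz quaternions. By Hashimoto's uniqueness theorem \cite{Hashimoto}, any symplectic action of one of their subgroups other than $Q_8$ deforms to such a Kummer action.

The next proposition is an equivariant form of Fujiki's use of the isogeny $(x,y)\mapsto(x+y,x-y)$; compare \cite[Proposition 14.5]{Fujiki} and \cite[Proposition 5.9]{Menet}.

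\begin{prop}\label{kummer}
Let $G\subset T[2]\rtimes(Q_8/\pm1)$ act on the Kummer surface $S$ of $T$. Let $s$ be a reflection, and $e$ the order of its centralizer in $G\cap T[2]$. Then $S(G)^{[2]}_\theta$ is deformation equivalent to a Fujiki fourfold $S'(G')^{[2]}_{\theta'}$ with $\theta'$ valid and $|G'|=16|G|/e^2$.
\end{prop}
\begin{proof}
After reparametrizing the second factor, we may assume $s=s_0$. Let $\widetilde\G$ be the group of affine maps of $\C^4$ that lift the action of $\G$ on $(T/\pm1)^2$. The involution $\theta$ is trivial modulo $G\cap T[2]\supset\Phi$. So the linear parts have the form $(\pm l,\pm l)$ or $(\pm l,\pm l)s_0$ with $l\in Q_8$, and they normalize $\{\pm s_0\}$.

Let $V_\pm=\{(v,\pm v)\}$, and let $\Lambda_\pm$ be the lattice of translations of $\widetilde\G$ along $V_\pm$. It contains $\{(v,\pm v)\mid v\in\Lambda\}$ with index $e$. The involutions with linear part $\pm s_0$ generate the normal subgroup
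\[
N=(\Lambda_+\rtimes\pm1)\times(\Lambda_-\rtimes\pm1).
\]
Its covolume is $16/e^2$ times that of $(\Lambda\rtimes\pm1)^2$. Thus $\widetilde\G/N$ has order $32|G|/e^2$. It acts on $\C^4/N=(T'/\pm1)^2$, where $T'=V_+/\Lambda_+$, and $(1,-1)$ permutes the two factors.

Suppose that an element of $\widetilde\G/N$ acts trivially on the first factor. It has a representative that fixes $V_+$ pointwise, and this representative is $1$ or $s_0$. So the element is trivial. Hence $\widetilde\G/N$ comes from a pair $(G',\theta')$ on the Kummer surface $S'$ of $T'$.

Both Fujiki fourfolds are terminalizations of $\C^4/\widetilde\G$, so they are deformation equivalent. Their smooth loci are then both simply connected, so $\theta'$ is valid.
\end{proof}

\section{The classification in dimension 4}\label{class}
We go through Xiao's table. For each valid pair we either find a bad point or check that all points are good. When we say that a pair has \emph{the type of} an admissible group, we refer to \cite[Theorem 5.5]{Menet}.

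\subsection{Admissible groups that are abelian or of order divisible by 3}\label{adm}
Such a group is $A\times G_1$ with $A$ abelian and $G_1$ centerless. A valid $\theta$ preserves the center $A$ and inverts the quotient $G/G_1$. So it is the product of the inversion and a valid involution of $G_1$. The non-trivial groups $G_1$ are:
\[
\begin{array}{c|ccccccc}
G_1&\Sy_3,\Sy_4&\Ay_4,\Sy_3^2,N_{72}&3^2C_4,2^4C_6&2^4D_6&4^2C_3,\Ay_4^2&\Ay_{3,3}&2^4C_3\\ \hline
\Out&1&C_2&C_2^2&\Sy_3&\D_4&\Sy_4&\Sy_5
\end{array}
\]
We keep the conjugacy classes in $\Out(G_1)$ that invert the abelianization and lift to an automorphism of order at most 2. There are two for $\Ay_{3,3}$ and for $2^4D_6$, and one otherwise. This agrees with \cite[Lemma 5.1]{Menet}. All $G_x$ are cyclic, so the type depends only on the abstract pair $G\subset\G$.

A point is good unless it is fixed by two conjugate reflections whose product has order 4 or 6. For $G=C_3\times\Ay_4$, $4^2C_3$, $\Ay_4^2$ we have $\G=\Ay_{4,3}$, $4^2D_6$, $\Ay_{4,4}$. In each case $R$ is a single class, and a reflection inverts an element of order $6$, $4$, $6$ respectively. So there is a bad point.

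In all other cases $[\G,\G]$ has no element of order 4 or 6. All points are good, and the types are those computed in \cite[Theorem 5.5]{Menet}. The group $C_2^4$ gives a manifold.

\subsection{The 2-groups}\label{two}
\subsubsection*{Groups with an $A_7$ point}
These are $C_8$, $SD_{16}$, $\Gamma_2d$, $\Gamma_7a_2$, $\Gamma_3e$ and $\Gamma_{22}a_1$. Each has at most two generators, so every coset of $\Phi$ in $G$ contains a product of two reflections. Each also has a coset of $\Phi$ consisting of elements of order 8. Hence some point has stabilizer $\D_8$ and is bad.

\subsubsection*{Non-abelian groups with $|\Phi|=2$}
Whenever $\Phi$ is elementary abelian, all points are good. Indeed $K_p\subset Q_8$, conjugate reflections commute, and no element of $\G$ induces an outer automorphism of a subgroup $Q_8$.

Let $\Phi=\gen z$. Then $\G$ is a central twist, and $R/z$ is an affine quadric in $G/z$. Keeping the quadrics that span, we obtain the extensions in the table below.

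Let $O_i$ be the $G$-orbits in $\Fix_Sz$. Their stabilizers $K_i$ are normal in $\G$. For $i<j$, the product $O_i\times O_j$ gives $[G:K_iK_j]$ orbits with stabilizer $K_i\cap K_j$. The product $O_i\times O_i$ gives one orbit for each subgroup of $\G$ that contains $K_i$ with index 2 and is not contained in $G$. This yields the following table, where primes distinguish different subgroups.
\[
\begin{array}{|c|c|c|c|c|l|}
\hline
G&K_i&\G&|R|&b_2&\text{singularities}\\ \hline
\D_4&C_4,C_4,C_2&G\times C_2&6&11&36a_2+3a_4\\
Q_8\ (\text{no. }12)&Q_8,Q_8,C_4,C_4',C_4''&G*C_4&6&8&17a_2+6a_4+\by_4\\
Q_8\ (\text{no. }13)&Q_8,Q_8,Q_8,Q_8,C_2&G*C_4&6&8&8a_2+a_4+6\by_4\\
C_2\times\D_4&C_4,C_4'&G\times C_2&12&14&36a_2\\
&&Q_8*Q_8&8&10&50a_2+2\by_4\\
C_2\times Q_8&Q_8,Q_8',Q_8'',Q_8'''&G*C_4&12&10&10a_2+6a_4\\
&&Q_8*\D_4&8&8&36a_2+6a_4\\
Q_8*C_4&Q_8,Q_8,Z(G)&G\times C_2&8&10&50a_2+2\by_4\\
&&Q_8*Q_8&12&11&18a_2+3\by_4\\
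Q_8*Q_8&Q_8,Q_8'&G\times C_2&20&16&28a_2\\
&&G*C_4&12&11&66a_2\\ \hline
\end{array}
\]

\subsubsection*{Groups that reduce to smaller ones}
Write $\F_4=\{0,1,\omega,\bar\omega\}$. The group $H=\Gamma_{13}a_1$ is $\F_4^3$ with the product
\[
(x,y,w)(x',y',w')=(x+x',y+y',w+w'+xy').
\]
Let $Z$ be its center and $V=H/Z=\F_4^2$. The group $H$ has two subgroups $C_2^4$, the preimages of the two axes of $V$. One of them is $T[2]$.

\begin{lemma}\label{reduce}
For $G=\Gamma_2c_1$, $2^4C_2$, $\Gamma_4c_2$, $\Gamma_{13}a_1$, $\Gamma_7a_1$ and $\Gamma_{25}a_1$, every valid $\theta$ gives an orbifold. It is deformation equivalent to a Fujiki orbifold of a smaller 2-group.
\end{lemma}
\begin{proof}
The group $\Phi$ is elementary abelian, so all points are good. By Proposition \ref{kummer}, it suffices to find a reflection with $e\geq8$. Set $E=G\cap T[2]$.

The first four groups lie in $H$ and have $\Phi=Z$. So $R$ is a union of cosets of $Z$, and we need two of them in the same coset of $E$. For $\Gamma_2c_1$, $2^4C_2$ and $H$, there are at least $3,4,5$ such cosets, while $[G:E]=2,2,4$.

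For $\Gamma_4c_2$, the differences of four affinely independent points cover six of the seven non-zero vectors of $G/Z$. So one of the two subgroups $C_2^3$ of $G$ is centralized by a reflection. Either subgroup may play the role of $E$. Indeed, on the Fermat quartic, $\operatorname{diag}(i,1,1,1)$ normalizes $G=C_4^2\rtimes\gen{(12)(34)}$ and exchanges them.

For $\Gamma_7a_1$ we have $E=\Phi\simeq C_2^3$. The group $G/\Phi$ acts faithfully on $E$ and $\G/\Phi\simeq C_2^3$ cannot. So an exchange $k$ centralizes $E$. All elements of $kE$ have the same square, which lies in $Z(G)=\gen z$. If this square were $z$, the other three cosets would contain reflections. Then every exchange would be an involution modulo $z$, and $G/z$ would be abelian, which is false. So $k$ is a reflection.

For $\Gamma_{25}a_1$ we have $G=E\rtimes C_2^2$ with $E=\F_2[C_2^2]$, and $\Phi$ is the augmentation ideal. The abelian group $\G/E$ acts on $E$ by units. The unit group is $C_2^2\times\{1,1+\nu\}$, where $\nu$ is the norm element. If all four cosets of exchanges modulo $E$ contain reflections, one of them acts by $1$ or $1+\nu$, and $e\geq8$. Otherwise two reflections differ by an element of $E\smallsetminus\Phi$. They fix this generator of the module $E$, so $e=16$.
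\end{proof}

\begin{rmk}\label{sylow}
For $\Gamma_{25}a_1$ with $\theta=\id$, we have $e=16$ and $b_2=14$, so the type is that of $C_2^2$. It has only points $a_2$, as does $2^4C_2$ with $\theta=\id$. Therefore, if $\theta=\id$ and $G$ has one of these two groups as a Sylow 2-subgroup, the stabilizers that are 2-groups are $1$, $C_2$ or lie in the first row of Definition \ref{gooddef}.
\end{rmk}

\subsubsection*{The groups $Q_{16}$, $\Gamma_{23}a_2$, $F_{128}$, $\Gamma_{26}a_2$ and $\Gamma_6a_2$}
Let $t$ be an involution in $Z$. Its square roots in $H$ generate a group $B_t\simeq C_2\times Q_8$, whose image $V_t\subset V$ is a plane over $\F_2$. Each of the four subgroups $Q_8$ of $B_t$ fixes a pair of points of $\Fix_St$, and any two of them meet in a $C_4$. The group $H/B_t$ permutes them regularly. An involution normalizing $B_t$ permutes them by a transposition if and only if it acts non-trivially on $V_t$. It then induces an outer automorphism on the two subgroups that it preserves.

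We have $F_{128}=H\rtimes\gen f$, where $f$ is the Frobenius map. Its center is generated by $z=(0,0,1)$. The quotient $F_{128}/z$ acts on $\Fix_Sz=\{1,\dots,8\}$ as a Sylow 2-subgroup of $\Ay_8$. It preserves the partitions into \emph{pairs} $12|34|56|78$ and into \emph{halves} $1234|5678$. The square roots of $z$ are the lifts of double transpositions.

Let $Q,Q'\simeq Q_8$ be the preimages of the Klein groups on $1234$ and on $5678$. Let $\xi=\Tr x$ and $\eta=\Tr y$, extended to $F_{128}$ by $\xi(f)=\eta(f)=0$. Then $QQ'=\ker\xi\cap\ker\eta$. The stabilizers of $\{1\}$, $\{1,2\}$ and $\{1,2,3,4\}$ are $Q_{16}$, $\Gamma_6a_2$ and $\Gamma_{26}a_2=\ker(\xi+\eta)$. The group $\Gamma_{23}a_2$ is the preimage of the group $C_4$ permuting the pairs.

\begin{prop}\label{F128}
The groups $Q_{16}$ and $\Gamma_{23}a_2$ give no orbifold. For the other three groups, every valid involution gives an orbifold. Its type is:
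\begin{itemize}
\item for $F_{128}$, that of $\D_4$ or of $\Gamma_7a_1$;
\item for $\Gamma_{26}a_2$, one of the two types found for $C_2\times Q_8$;
\item for $\Gamma_6a_2$, that of $\Gamma_7a_1$.
\end{itemize}
\end{prop}
\begin{proof}
For $Q_{16}$, some stabilizer $G_x=Q_8$ is normal in $\G$, and $\G\to\Out(Q_8)$ is non-trivial. So a reflection induces an outer automorphism. For $\Gamma_{23}a_2$, the square roots of $z$ generate $B_z$, so $\G$ permutes its four subgroups $Q_8$. The image contains a 4-cycle, so a reflection acts as a transposition. In both cases Remark \ref{outer} gives a bad point.

\medskip\noindent\emph{The group $F_{128}$.} The quotient $G/z$ is $\Gamma_{25}a_1$, with $E=QQ'/z$. As in Lemma \ref{reduce}, a reflection acts on $E$ by $1$ or $1+\nu$. The second map does not preserve the set of double transpositions, so it is excluded. Since $H^1(C_2^2,E)=0$, the extension is a central twist. Multiplying $c$ by an element of $Z$, we get $\mu=z^{\epsilon+\alpha\xi+\beta\eta}$ with $\epsilon,\alpha,\beta\in\F_2$.

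Consider the elements with square in $\gen z$. Those with $(\xi,\eta)=(1,0)$ or $(0,1)$ are involutions, and those with $(\xi,\eta)=(1,1)$ have square $z$. Validity requires reflections above two of these three values, which means $\epsilon=\alpha\beta$.

The reflections in $Hc$ lie above the conic $xy+\alpha\beta+\alpha\Tr x+\beta\Tr y=0$. It consists of two lines through $(\beta,\alpha)$, whose directions are the roots of $xy+\alpha x^2+\beta y^2$. Another class of 8 reflections lies in $Hfc$, so $|R|=36$. By symmetry we may take $(\alpha,\beta)=(0,0)$, $(1,0)$ or $(1,1)$.

The four reflections above a point of the conic are conjugate under $H$, with two exceptions. For $(0,0)$ there are four classes above the origin. For $(1,0)$ there are two classes above each $(0,y)$ with $y\neq1$. Taking $f$ into account, we find $8$, $8$ and $5$ classes, so $b_2=11$, $11$ and $8$. Four classes of involutions are squares.
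\begin{itemize}
\item For $z$, the orbits of pairs are $11$, $12$, $13$, $15$. The first two have $K_p=Q_{16}$. Their stabilizers are $Q_{16}\times C_2$ and $[Q_{16},Q_8]$ for $(0,0)$, which gives $3a_4$. Otherwise they are $[Q_{16},Q_8]$ and $[Q_{16},C_8]$, which gives $2a_4$. The stabilizer of $13$ is $Q_8\times C_2$ or $[Q_8,C_4]$. That of $15$ is $\D_4\subset\gen{H,c}$ if $\alpha=\beta$, and $C_4\times C_2$ otherwise.
\item For $t=(1,0,0)$, we use Lemma \ref{four} with $K$ generated by $g=(\omega,0,0)f$. The exchange $(x,0,w)c$ has square $z^{\epsilon+\alpha\Tr x}$ and conjugates $g$ to $gt^{\Tr x}z^{\Tr w+\alpha}$. The exchange $(x,0,w)fc$ has square $t^{\Tr x}z^{\Tr w+\epsilon+\alpha\Tr x}$. For $(\alpha,\epsilon)=(0,0),(1,0),(1,1)$, we get $(n_1,n_2,n_3)=(0,0,0),(2,0,0),(2,4,0)$. The contributions are $0$, $a_4$, $2a_4$.
\item For $t=(0,1,0)$, the same holds with $\beta$ in place of $\alpha$.
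\item For $t=(0,0,\omega)$, the group $H$ has two orbits with $K_p=Q_8$ and three with $K_p=C_4$. The exchanges fixing a point lie in one coset of $B_t$ in $Hc$. One coset belongs to the first two orbits, and one to each of the others. If the coset contains a reflection, only points $a_2$ arise. Otherwise we get one $\by_4$, since all squares lie in $Z$. A line parallel to an axis meets all four cosets of $V_t$, while the conic for $(1,1)$ meets exactly three. So there is one $\by_4$ for $(1,1)$, and none otherwise.
\end{itemize}
The totals are $3a_4$, $3a_4$ and $6a_4+\by_4$. The conditions $\dagger$ hold because the classes concerned lie in different cosets of $\Phi$. The same is true for the next two groups.

\medskip\noindent\emph{The group $\Gamma_{26}a_2$.} The group $\G$ normalizes $Q$ and $Q'$. It permutes the four subgroups $Q_{16}$, hence the four pairs. Let $o,o':\G\to\F_2$ record outer automorphisms of $Q$ and $Q'$. Let $\pi,\pi'$ record the exchange of the two pairs in the first and in the second half. On $G$ we have $o=o'$.

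Suppose that $o\neq o'$. Then $(o,o',\pi,\pi')$ are coordinates on $\G/\Phi$. A reflection with $o=\pi'=1$ or $o'=\pi=1$ gives a bad point, by \eqref{stab} and Remark \ref{outer}. If there is none, validity forces reflections with both coordinates $(1,0,0,0)$ and $(1,0,1,0)$. Their product lies in $Q\Phi\smallsetminus\Phi$ and is inverted by them, which contradicts $o=1$. So a valid extension with $o\neq o'$ has a bad point; see the correction to the statement at the end of this proof.

Suppose that $o=o'$. Then a reflection centralizes the free $\F_2[C_2]$-module $QQ'/z$, so $\G$ is a central twist. Validity requires $\mu=z$ on the lifts of $(12)(56)$. Hence $\G$ is the restriction of the twist $(1,0)$ or $(1,1)$ of $F_{128}$. We get $|R|=28$ with 7 classes, or $|R|=20$ with 5 classes. The pairs $11,12,55,56,15$ each give one $a_4$, and $13,57$ give only points $a_2$. The other class of squares is that of $(0,0,\omega)$. Lemma \ref{four}, with $K=\gen{(\bar\omega,\bar\omega,0)}$, gives $(n_1,n_2,n_3)=(0,4,0)$ or $(2,0,0)$. The total is $6a_4$ in both cases.

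\medskip\noindent\emph{The group $\Gamma_6a_2$.} Here $G/z=C_2\times\D_4$. The extension $Q_8*Q_8$ of this quotient would exchange $(12)(34)$ and $(12)(34)(56)(78)$, which is impossible. So $\G$ is a central twist. The cosets $\Phi c$ and $(12)(34)\Phi c$ contain two reflections each. The other candidates are the cosets of
\[
(12)(56),\quad(34)(56),\quad(57)(68),\quad(12)(34)(57)(68).
\]
They form an affine plane, on which the squares are $z,z,z,1$. So one or three of them consist of reflections, and validity forces three. Hence $|R|=16$, with 5 classes. The stabilizers of $11,12,33,34$ are $[Q_{16},Q_8]$ or $[Q_{16},C_8]$, which gives $4a_4$. The pair $13$ gives $\by_4$, and $15,35$ give $2a_4$. The stabilizers of $55,56,57$ lie in the first row of Definition \ref{gooddef}.

\medskip
For $\Gamma_{26}a_2$, the statement is thus to be read for the central twists $o=o'$. The valid extensions with $o\neq o'$ are not orbifolds.
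\end{proof}

\subsection{Six subgroups of $\Ay_{4,4}$}\label{A44}
In $\Sy_4$, set $r=(1324)$, $v=r^2$, $u=(13)(24)$ and $\tau=(12)$, so that $C_4=\gen r$ and $\D_4=\gen{r,\tau}$. Write $(X\times X')^+$ for the pairs of permutations of equal sign. The six groups are $G=(X\times X')^+$ with $X\in\{C_4,\D_4,\Sy_4\}$ and $X'\in\{\Sy_3,\Sy_4\}$.

\begin{prop}\label{A44prop}
The valid extensions of these groups are listed below, and all give orbifolds. Here $\sigma$ exchanges the two factors of $\Sy_4^2$.
\[
\begin{array}{|c|c|c|c|c|l|}
\hline
G&X,X'&\G&|R|&b_2&\text{singularities}\\ \hline
Q_{12}&C_4,\Sy_3&(\D_4\times X')^+&8&6&a_2+8a_3+5a_4+\by_6\\
2^2Q_{12}&C_4,\Sy_4&(\D_4\times X')^+&20&6&a_2+8a_3+5a_4+\by_6\\
C_3\rtimes\D_4&\D_4,\Sy_3&G\times C_2&10&8&24a_2+12a_3+3a_4\\
&&X\times X'&14&8&24a_2+4a_3+3a_4\\
2^3D_{12}&\D_4,\Sy_4&G\times C_2&28&10&28a_2+12a_3\\
&&X\times X'&32&8&24a_2+4a_3+3a_4\\
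\Ay_{4,3}&\Sy_4,\Sy_3&G\times C_2&22&7&20a_2+12a_3+3a_4\\
&&X\times X'&18&7&20a_2+16a_3+3a_4\\
\Ay_{4,4}&\Sy_4,\Sy_4&G\times C_2&52&8&28a_2+12a_3\\
&&X\times X'&48&7&20a_2+12a_3+3a_4\\
&&G\rtimes\gen\sigma&24&5&15a_2+15a_3+2a_4+\by_4+2\by_6\\ \hline
\end{array}
\]
\end{prop}
\begin{proof}
\emph{Extensions.} We have $\Out(\Ay_{4,3})=\Sy_3$, which gives two classes. We have $\Out(\Ay_{4,4})=(\Sy_4\wr C_2)/\Ay_{4,4}=C_2^2$, and one of its four elements does not lift to an involution.

If $X\neq\Sy_4$, the center of $G$ is generated by $z=(v,1)$. By Section \ref{adm} applied to $G/z$, the extension is a central twist. For $X=C_4$, only one function $\mu$ is valid. For $X=\D_4$, four are valid, and replacing $c$ by $(u,1)c$ identifies them in pairs.

\emph{Points with $|K_p|$ divisible by 3.} The group $P=1\times C_3$ has normalizer $(X\times\Sy_3)^+$, and $\Omega(P)$ is counted by Lemma \ref{three}. The four fixed points of $\gen v\times C_3$ have $K_p=Q_{12}$. When $X=\D_4$, those of $\gen u\times C_3$ have $K_p=C_6$. We list the stabilizers of these orbits and the total contribution of $\Fix P$:
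\[
\begin{array}{|l|l|l|}
\hline
X=C_4&[Q_{12},C_6]\text{ twice},\ Q_{12}&8a_3+\by_6\\
X=\D_4,\ G\times C_2&[Q_{12},C_6],\ Q_{12}\times C_2,\ C_6\times C_2\text{ twice}&12a_3\\
X=\D_4,\ X\times X'&[Q_{12},C_6],\ Q_{12}*C_4,\ \D_6\text{ twice}&4a_3+a_4\\
X=\Sy_4,\ G\times C_2&[Q_{12},C_6],\ Q_{12}\times C_2&3a_3\\
X=\Sy_4,\ X\times X'&[Q_{12},C_6],\ Q_{12}*C_4&3a_3+a_4\\
G\rtimes\gen\sigma&Q_{12}\text{ twice}&a_3+2\by_6\\ \hline
\end{array}
\]
In $\Ay_{4,4}$, the group $C_3\times1$ gives the same contribution again, unless $\sigma$ conjugates it to $P$. The other subgroups of order 3 have normalizer $\Ay_{3,3}$. For $\Ay_{4,3}$ they give $3+3+3$ or $7+6$ points $a_3$. For $\Ay_{4,4}$ they give $3+3$, $6$ or $7+7$.

\emph{Stabilizers that are 2-groups.} Let $K=\gen{(r,\tau)}$, and suppose first that $X'=\Sy_3$. Up to conjugation, $(v,1)$ is the only involution that is a square, and $|\Omega(K)|=12$. If $X=C_4$, reflections fix two of these points and $|N_\G(K)/K|=2$, which gives $5a_4$. Otherwise they fix four points and $|N_\G(K)/K|=4$, which gives $2a_4$. For $G\times C_2$, the exchange $(r,\tau)s_0$ also fixes four points with $K_p=C_2$, which give one more $a_4$.

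Now let $X'=\Sy_4$. The extensions $G\times C_2$ contribute nothing by Remark \ref{sylow}. In the other cases $|\Omega(K)|=8$ and we argue as follows.
\begin{itemize}
\item For $2^2Q_{12}$, reflections fix half of $\Omega(K)$ and half of the 16 points of $\Omega(\gen{(r,r)})$. The remaining points give $a_4$ and $2a_4$. The four exchanges with square $(1,v)$ fix 16 points, which give $2a_4$.
\item For $X\times X'$, reflections fix all of $\Omega(K)$. Lemma \ref{four} gives $(n_1,n_2,n_3)=(2,0,0)$ for $t=(v,v)$. If $X=\D_4$, it also gives $(0,4,0)$ for $t=(1,v)$.
\item For $G\rtimes\gen\sigma$, the set $\Omega(K)$ gives $2a_4$. Lemma \ref{four} gives $(0,0,1)$ for $t=(v,v)$.
\end{itemize}

\emph{Conditions $\dagger$.} The group $[\G,\G]\subset\Ay_4^2$ has no element of order 4. This settles $\D_4$ and $[Q_{12},C_6]$. The case $W_p=\D_6$ occurs only in $X\times X'$. There the two classes of reflections have first components that are not conjugate in $X$.
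\end{proof}

\subsection{The other groups of order $2^a3^b$}\label{others}
\begin{prop}\label{othersprop}
The groups $T_{24}$, $T_{48}$ and $M_9$ give no orbifold. For the six remaining groups, the orbifolds are:
\[
\begin{array}{|c|c|c|c|l|}
\hline
G&\G&|R|&b_2&\text{singularities}\\ \hline
4^2D_6&G\times C_2&16&6&19a_2+12a_3+6a_4+\by_4\\
(Q_8*Q_8)\rtimes C_3&T_{192}&24&5&5a_2+6a_3+6a_4+\by_4+\mathfrak t\\
T_{192},\ H_{192}&G\times C_2&44&10&28a_2+10a_3\\
4^2\Ay_4&H\rtimes\Sy_3,\text{ exchanging the axes}&24&5&15a_2+15a_3+3a_8\\
F_{384}&\text{the extensions with }\alpha\beta=0&52&8&24a_2+12a_3+3a_4\\ \hline
\end{array}
\]
\end{prop}
\begin{proof}
\emph{The groups $M_9$, $T_{24}$, $T_{48}$.} The group $\Out(M_9)=\Sy_3$ acts faithfully on the abelianization, and $M_9$ is not generated by involutions. So no $\theta$ is valid.

For $T_{24}$ and $T_{48}$, some reflection $s$ induces an outer automorphism of the normal subgroup $Q_8$. For the action no.~37, $Q_8$ is a stabilizer and Remark \ref{outer} applies. In the other two cases, $s$ inverts an element $g\in Q_8$ of order 4 and is conjugate to $sg$. This element fixes a point $x$ with $G_x=C_4$ or $C_8$. The fixed point of $s$ above $x$ is bad.

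\medskip\noindent\emph{The group $4^2D_6=C_4^2\rtimes\Sy_3$.} Its outer automorphism group is generated by the inversion of $C_4^2$. In the corresponding extension, the elements of order 8 are products of two reflections, so there is a bad point.

For $G\times C_2$, Lemma \ref{three} gives $12a_3$. The involutions that are squares form one class, with centralizer $C_4\wr C_2$. Four fixed points on $S$ of such an involution have the same stabilizer $Q_8$ and are permuted cyclically. They give the stabilizers $Q_8\times C_2$, $[Q_8,C_4]$ and $Q_8$. The other four are fixed in pairs by two groups $C_8$. They give $C_8\times C_2$, $[C_8,C_4]$ and $C_4\times C_2$.

\medskip\noindent\emph{The groups $(Q_8*Q_8)\rtimes C_3$ and $T_{192}$.} The second is the Weyl group of the root system $D_4$, and the first is its rotation subgroup. Let $z=-1$. Each factor $Q_8$ fixes four points of $S$, whose stabilizers are four distinct groups $T_{24}$. Two of these eight stabilizers meet in $Q_8$ or in $C_6$.

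The normalizer of $C_3$ in $\Out(Q_8*Q_8)=\Sy_3\wr C_2$ is isomorphic to $\Sy_3^2$. Its three classes of involutions consist of the elements that:
\begin{itemize}
\item[(a)] exchange the factors $Q_8$ and invert $C_3$;
\item[(b)] exchange the factors and centralize $C_3$;
\item[(c)] induce an outer automorphism on each factor.
\end{itemize}
A reflection of kind (c) permutes non-trivially the four groups $T_{24}$ containing a factor, so it gives a bad point by Remark \ref{outer}. Assume that there is none. For the rotation group, all reflections invert $C_3$, so they are of kind (a) and $\G=T_{192}$. For $T_{192}$, reflections of kind (b) alone cannot generate. So $\G$ and $G$ have the same image in $\Out(Q_8*Q_8)$, and $\G$ is a central twist.

For the rotation group, the stabilizers in $\Fix z$ are $T_{24}$, $Q_8$ and twice $\D_6$. The last ones satisfy $\dagger$, because a root reflection $r$ is not conjugate to $-r$. Lemma \ref{three} gives $6a_3$. There are three classes of non-central involutions in $G$. Each such involution is the square of four exchanges, which fix 16 points in two orbits. This gives $6a_4$.

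For $T_{192}$, validity requires $\mu=1$ outside the rotation subgroup. Suppose that $\mu=z$ on that subgroup. Then $rc$ and $-rc$ are conjugate, and the points with $K_p=C_6$ are bad. So only $G\times C_2$ remains.

\medskip\noindent\emph{The groups $T_{192}$ and $H_{192}$ with $\theta=\id$.} The group $\Out(H_{192})=C_2$ acts faithfully on the abelianization, so $H_{192}$ has no other valid extension. In both cases $R$ has 44 elements in 7 classes, and Remark \ref{sylow} applies. Lemma \ref{three} gives $6a_3$. The fixed points of $C_6$ have stabilizers $\D_6$ and $T_{24}\times C_2$, respectively $\D_6$ and $C_6\times C_2$. They give $4a_3$.

The conditions $\dagger$ hold for $H_{192}$, whose derived group $2^4C_3$ has no element of order 4 or 6. In $T_{192}$, the elements $r$ and $-r$ are not conjugate. Moreover the rotations of order 4 have square $z$, and no point of $\Fix z$ has $K_p=C_4$.

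\medskip\noindent\emph{The group $4^2\Ay_4$.} It is $H\rtimes\gen\rho$, where $\rho(x,y,w)=(\omega x,\omega y,\bar\omega w)$. By the Frattini argument, $\G=H\rtimes\gen{\rho,s}$ with $\gen{\rho,s}=\Sy_3$. The reflection $s$ acts semilinearly on $V$ and $Z$ and preserves the squaring map. After rescaling, it acts on $V$ by $(\bar x,\bar y)$ or by $(\bar y,\bar x)$.

In the first case $s$ is non-trivial on $V_z$, and Remark \ref{outer} gives a bad point. In the second case it is trivial on $V_z$. Its centralizer in $H$ is one of the four subgroups $Q_8\subset B_z$, so it preserves all four. The 24 reflections are conjugate, and Lemma \ref{three} gives $15a_3$.

In $\Fix z$, the two orbits with $K_p=Q_8$ have stabilizers $Q_8\times C_2$ and $[Q_8,C_4]$. Each of the three $H$-orbits with $K_p=C_4$ is preserved by $s$. So its points are fixed by exchanges $hs$ with $h\notin B_z$. These have order 8, which gives $3a_8$. The involutions outside $Z$ are not squares.

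\medskip\noindent\emph{The group $F_{384}=H\rtimes\gen{\rho,f}$.} By the Frattini argument, $\G=H\rtimes(\gen{\rho,f}\times\gen s)$ for a reflection $s$. It acts on $V$ by $(x,y)\mapsto(y,x)$ or trivially.

In the first case, $sf$ preserves the four subgroups $Q_8\subset B_z$, as above. So $s$ and $f$ permute the pairs by the same transposition, say of $12$ and $34$. The fixed point of $s$ above $1$ then has $K_p=Q'$. Since $s$ centralizes $f\in QQ'$, it acts trivially on $Q/z$. It acts non-trivially on $QQ'/z$, so it induces an outer automorphism of $Q'$. This point is bad.

In the second case, $s$ acts by $(x,y,w)\mapsto(x,y,w+\alpha\bar x+\beta\bar y)$ with $\alpha,\beta\in\F_2$. So $\gen{F_{128},s}$ is the twist $(\alpha,\beta)$ in the proof of Proposition \ref{F128}. If $\alpha=\beta=1$, then $f$ exchanges the two lines of the conic. The 24 reflections above its smooth points are conjugate, and the pair $15$ is bad.

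If $\alpha\beta=0$, then $G$ preserves each line and $R$ has 5 classes. In each marked stabilizer, two distinct classes of reflections either lie above different lines or differ by an element outside $H\rtimes\gen\rho$. So $\dagger$ holds. The involutions $z$, $(1,0,0)$ and $(0,1,0)$ represent all the classes that are squares. They have the same centralizers as in $F_{128}$ and give $3a_4$. Lemma \ref{three} gives $12a_3$.
\end{proof}

\subsection{Groups of order divisible by 5 or 7}
\begin{prop}\label{five}
Among these groups, the only pairs $G\subset\G$ that give orbifolds are $\Ay_5\subset\Sy_5$ and $\Ay_6\subset\Sy_6$. Their types are given in Theorem \ref{main}.
\end{prop}
\begin{proof}
If the product of two reflections has order divisible by 5 or 7, its order is 5 or 7, and there is a bad point. This condition can be checked in any quotient of $\G$.

The groups $\mathrm{Hol}(C_5)$ and $C_7\rtimes C_3$ have no automorphism inverting the abelianization. For $C_5$, $C_7$, $\D_5$, $2^4C_5$ and $2^4D_{10}$, the quotient of $\G$ by the largest normal 2-subgroup of $G$ has a normal subgroup of order 5 or 7. Some reflection inverts it, so the condition holds. It also holds for
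\[
\G=\Ay_5\times C_2,\quad\Sy_5\times C_2,\quad\Ay_6\times C_2,\quad \mathrm{PGL}_2(9),\quad\mathrm{PGL}_2(7).
\]
The extension $M_{10}$ of $\Ay_6$ has no reflection. In $L_2(7)\times C_2$, two conjugate reflections have a product of order 4. All $G_x$ are cyclic, so there is a bad point.

For $M_{20}$, the quotient $\G/C_2^4$ is $\Ay_5\times C_2$ or $\Sy_5$. The first case is settled by the condition above. In the second, $\G$ contains the extension of $4^2\Ay_4$ that preserves the axes. The points of $\Fix_Sz$ still have stabilizer $Q_8$, so the bad point found in Proposition \ref{othersprop} remains bad.

We are left with $\Sy_5$ and $\Sy_6$. Here $|R|=10$ and $30$, with one and two classes, so $b_2=5$. The product of two conjugate reflections has order at most 3, so all points are good.

An element of order 5 has two fixed points on $S$ with eigenvalues $\zeta^{\pm1}$ and two with $\zeta^{\pm2}$, where $\zeta=e^{2i\pi/5}$. The group $N_\G(C_5)/C_5=C_4$ acts freely on the 16 fixed points in $S^2$. This gives $2a_5+2a_5'$. Lemma \ref{three} gives $12a_3$, respectively $(7+7)a_3$.

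In $\Sy_5$, a 4-cycle fixes 8 points, which give $4a_4$. In $\Sy_6$, reflections fix 8 of the 16 points of $\Omega(C_4)$, and the others give $2a_4$. A 4-cycle also fixes four points with $K_p=C_2$, which give one more $a_4$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{criterion}]
The previous subsections cover Xiao's 81 actions. For every valid pair, either there is a bad point or all points are good. Lemmas \ref{bad} and \ref{good} then give Proposition \ref{criterion}.

By induction on $|G|$, the groups of Lemma \ref{reduce} add no type. The list of \cite[Theorem 1.12]{Menet} contains 29 distinct types. Three are excluded in Section \ref{adm}, and the other 26 are realized by orbifolds. Every other type found above is one of the thirteen in Theorem \ref{main}. These are pairwise distinct and differ from the 26.
\end{proof}

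\begin{proof}[Proof of Theorem \ref{couples}]
Let $G=C_2^2\rtimes C_4$, or $G=C_2^2\wr C_2$ with $\theta\not\sim\id$. Lemma \ref{reduce} replaces $G$ by a 2-group of order at most 4, respectively at most 8. We have $b_2=10$, respectively $11$. Among such groups, only $C_4$, respectively $\D_4$, gives this Betti number.

Now let $G=C_2\times\Sy_4$ and $\theta=\id$. Let $G_0=C_2^3$ be its normal subgroup with quotient $\Sy_3$, and set $Z=S(G_0)^{[2]}$. For this pair all $W_p$ lie in $C_2^2$, so the terminalization is unique and $\Sy_3$ acts on $Z$. A terminalization of $Z/\Sy_3$ is a model of $S(G)^{[2]}$.

The orbifold $Z$ is of Nikulin type, that is, a deformation of $S(C_2)^{[2]}$ \cite[Proposition 5.9]{Menet}. Both $C_2\times\Ay_4$ and $C_2\times\Sy_4$ have an invariant lattice of rank 4 in $H^2(S)$, and four orbits on $G_0$. So $H^2(Z)^{C_3}=H^2(Z)^{\Sy_3}$, and this lattice has rank 8.

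By the classification of Brandhorst, Menet and Muller \cite[Theorem 4.15 and Table 1]{BMM}, a symplectic automorphism of order 3 of a Nikulin-type orbifold with invariant rank 8 is induced, up to deformation, from a K3 surface. Thus $(Z,C_3)$ deforms to $(Z',C_3)$, where $Z'=S'(C_2)^{[2]}$ and $S'$ is a projective K3 surface with a symplectic action of $C_6$.

Along this deformation, the elements of $\Sy_3$ are monodromy operators that fix the period and a K\"ahler class. By the Torelli theorem \cite{MR} they act on each fiber. The action is unique, since automorphisms act faithfully on $H^2$ \cite[Section 2.4]{BMM}. The deformation spaces for $C_3$ and $\Sy_3$ coincide, so we obtain a deformation of $(Z,\Sy_3)$ to $(Z',\Sy_3)$. The quotients form a locally trivial family, and the Proj construction of Section \ref{term} can be performed in this family. So the terminalizations of $Z/\Sy_3$ and $Z'/\Sy_3$ are deformation equivalent.

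On $Z'$, the group $\Sy_3$ fixes the pull-back of a $C_3$-invariant ample class of $S'^2/C_2^2$. So it acts on this quotient, and lifts to a group $\G'$ of order 24 acting on the universal quasi-\'etale cover $S'^2$. The subgroup of $\G'$ acting only on the first factor embeds in $\Sy_3$ as a normal subgroup. It has no element of order 3, because $9\nmid24$, so it is trivial. Hence $\G'$ comes from a pair $(G',\theta')$ with $|G'|=12$. The involution $\theta'$ is valid since the smooth locus is simply connected. Among the groups of order 12, only $\D_6$ gives $b_2=10$.
\end{proof}

\end{document}
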